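\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper, total={6.7in, 9in}]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{pro}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{corollary}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{example}[theo]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\s}{{\mathbb S^1}}
\newcommand{\Gm}{\mathcal G_m}
\newcommand{\Bk}{\mathcal B_\kappa}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Blaschke-type models with arbitrary combinatorics]{Blaschke-Type Models for Multimodal Circle Maps with Arbitrary Combinatorics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the multimodal circle maps that are topologically conjugate to the Blaschke-type products of de Faria, de Melo, Salom\~ao and Vargas. Their realization theorem holds with no assumption on the post-critical set, and the multipliers of the hyperbolic attractors that contain no turning point can be prescribed. We obtain the optimal lower bound on the exponents of the product. For bimodal maps we also decide exactly which maps are realized below that bound. The model is unique up to rotation once an exponent is assigned to each decreasing lap and charts are chosen at the attractors. Without the assignment, uniqueness fails even for post-critically finite maps, and we count the models. The conjugacy is found as a fixed point of a Thurston-type operator on a convex set of monotone functions.
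\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A classification of dynamical systems is most useful when it comes with a list of models. For homeomorphisms of the circle without periodic points, the work of Poincar\'e and Denjoy singles out the rotations. For multimodal maps of the interval, the kneading theory of Milnor and Thurston \cite{MT} and the theorem on full families of de Melo and van Strien \cite{MS} single out the real polynomials. For multimodal maps of the circle, a full family of trigonometric polynomials was found by de Melo, Salom\~ao and Vargas \cite{MSV}. Its rigidity was proved by Rempe-Gillen and van Strien \cite{RvS}.

Recently de Faria, de Melo, Salom\~ao and Vargas \cite{FMSV} proposed rational models, given by Blaschke-type products. They realize every \emph{post-critically finite} map in a natural class $\Gm$, provided that each exponent exceeds by at least two the number of full turns made by the corresponding decreasing lap. They indicate that infinite combinatorics can be reached by truncating orbits and taking limits, but do not carry this out. There is a further difficulty when attractors are present, because itineraries then do not determine the conjugacy class. For instance, they do not record whether an attractor is one-sided. Related realization results, for real quadratic rational maps \cite{BMS} and for real entire maps \cite{vS}, also concern finite post-critical sets.

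Here we prove that \emph{every} map in $\Gm$ is topologically conjugate to a Blaschke-type product, and we find the optimal condition on the exponents. For bimodal maps we solve the realization problem for all exponents. We also correct and extend the uniqueness statement of \cite{FMSV}.

Several ideas in the proofs come from earlier work. The action of Thurston's pull-back on homeomorphisms is described in \cite{Bie}. The use of a turning point to keep an interval from collapsing is the mechanism of \cite[Lemma 6.3]{FMSV}. An analytic structure near the attractors is part of the data in the theorem of Cui and Tan \cite{CT}. Convex sets of Herglotz functions were combined with the Schauder--Tychonoff theorem by H.~Epstein \cite{Ep} to solve the Feigenbaum equation. Our uniqueness statements, and only these, rest on the rigidity theorems of \cite{RvS, CvS}.

\section{Definitions and main results}

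Write $\Pi(t)=e^{2\pi i t}$. All conjugacies preserve orientation, and a homeomorphism of the circle and its lift are denoted by the same letter. Let $g:\s\to\s$ be a continuous $2m$-multimodal map of degree $d$, with a marked local maximum that we place at $\Pi(0)$. A lift $G$ has turning points
\[
0=C_1<C_2<\dots<C_{2m}<C_{2m+1}=1
\]
in $[0,1]$ and is strictly monotone on the \emph{laps} between them. The \emph{drop} of the decreasing lap $I_j=[C_{2j-1},C_{2j}]$ is
\[
\ell_j=G(C_{2j-1})-G(C_{2j}),\qquad j=1,\dots,m.
\]
The integers $\lfloor\ell_j\rfloor$ and $\lceil\ell_j\rceil$ are conjugacy invariants. The type $\tau$ used in \cite{FMSV} satisfies $\tau_{2j-1}=-\lfloor\ell_j\rfloor$.

A side of a point $p$ of period $n$ is \emph{attracting} if the iterates of $g^n$ converge uniformly to $p$ on a one-sided neighborhood on that side. A periodic orbit $O$ with an attracting side is an \emph{attractor}, either one-sided or two-sided. An attractor that contains a turning point is two-sided. The \emph{immediate basin} of $O$ consists of $O$ and the components of $\{x:\omega(x)=O\}\setminus O$ adjacent to $O$ on an attracting side. An interval is \emph{wandering} if its iterates are pairwise disjoint and do not converge to a periodic orbit.

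\begin{defi}[\cite{FMSV}]\label{def:G}
The class $\Gm$ consists of the continuous $2m$-multimodal maps such that
\begin{itemize}
\item[(i)] no iterate is the identity on an interval;
\item[(ii)] no interval is wandering;
\item[(iii)] the immediate basin of each attractor contains a turning point;
\item[(iv)] each periodic turning point lies on an attractor.
\end{itemize}
\end{defi}

Given positive integers $\kappa=(k_0,\dots,k_m)$, let $\Bk$ be the set of maps
\begin{equation}\label{eq:B}
B(z)=e^{2\pi i\eta}z^{k_0}\prod_{j=1}^m\left(\frac{z-a_j}{1-\overline a_jz}\right)^{k_j},\qquad \eta\in\R,\quad |a_j|>1,
\end{equation}
whose restriction $f=B|_\s$ is $2m$-multimodal. Up to conjugation by rotations, this is the family of \cite{FMSV}. Lemma \ref{lem:structure} pairs the factors in the product with the decreasing laps of $f$. The exponent of a factor is called the \emph{weight} of its lap.

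\begin{defi}
A \emph{$\kappa$-model} of $g$ is a pair $(B,h)$, where $B\in\Bk$ and $h$ is a conjugacy from $g$ to $B|_\s$ that sends each $I_j$ to a lap of weight $k_j$.
\end{defi}

By Lemma \ref{lem:structure}, a $\kappa$-model can exist only if
\begin{equation}\label{eq:nec}
k_j>\ell_j\quad(j=1,\dots,m)\qquad\text{and}\qquad k_0=d+\sum_{j=1}^mk_j .
\end{equation}

The attractors of a rational map carry analytic invariants, such as multipliers. We record them by means of charts. By (iii), a map in $\Gm$ has at most $2m$ attractors.

\begin{defi}\label{def:charts}
A \emph{system of charts} for $g\in\Gm$ assigns to each attractor $O=\{p_i:i\in\Z/n\Z\}$, where $g(p_i)=p_{i+1}$, homeomorphisms $\chi_i$ from $(-1,1)$ onto open arcs $E_i$ with $g\circ\chi_i=\chi_{i+1}\circ\gamma_i$, as follows.
\begin{itemize}
\item[(a)] If $O$ is two-sided and contains no turning point, then $\chi_i(0)=p_i$ and $\gamma_0(z)=\lambda z$, where $0<|\lambda|<1$.
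\item[(b)] If $O$ contains a turning point, then $\chi_i(0)=p_i$, and $\gamma_i(z)=z^2/2$ whenever $p_i$ is a turning point.
\item[(c)] If $O$ is one-sided, then $\chi_i(1^-)=p_i$ and $\gamma_0(z)=(1+z)/(3-z)$.
\end{itemize}
All remaining $\gamma_i$ are the identity. The arcs of all the attractors are pairwise disjoint, and $E_i\setminus\{p_i\}$ contains no turning point and no image of one.
\end{defi}

Charts always exist, by the usual construction with fundamental domains. In (a), $\lambda$ is arbitrary apart from its sign, which is the orientation of $g^n$ at $p_0$. In (b), one first defines $\chi_i$ on $[0,1)$, with values on the side onto which $g^n$ folds a neighborhood of $p_i$. The conjugacy relations then determine $\chi_i$ on $(-1,0)$.

A holomorphic function on the unit disk $\D$ is \emph{typically real} if it is real on $(-1,1)$ and nowhere else. A model $(B,h)$ is \emph{adapted} to a system of charts if the lift of each $h\circ\chi_i$ extends to a typically real function. In case (a), the corresponding cycle of $B$ then has multiplier $\lambda$.

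\begin{theo}\label{thm:main}
Let $g$ be a continuous $2m$-multimodal map of degree $d$, and suppose that
\begin{equation}\label{eq:cond}
k_j\ge\ell_j+1\quad(j=1,\dots,m)\qquad\text{and}\qquad k_0=d+\sum_{j=1}^mk_j .
\end{equation}
Then $g$ has a $\kappa$-model if and only if $g\in\Gm$. In that case every system of charts admits an adapted $\kappa$-model $(B,h)$, and it determines $B$ up to conjugation by a rotation.
\end{theo}

The total rise $d+\sum\ell_j$ is positive, so \eqref{eq:cond} implies $k_0\ge2$. Theorem 2.3 of \cite{FMSV} assumes that $g$ is post-critically finite and that $k_j\ge\lfloor\ell_j\rfloor+2$. Our bound on $k_j$ is smaller by one when $\ell_j$ is an integer, and is the same otherwise. It is optimal for every degree and every choice of drops.

\begin{theo}\label{thm:sharp}
Let $g\in\Gm$ and suppose that $k_j<\ell_j+1$ for some $j$. Then some $\tilde g\in\Gm$ with the same degree, type and drops as $g$ has no $\kappa$-model.
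\end{theo}

The range left between \eqref{eq:nec} and \eqref{eq:cond} contains all products with some $k_j=1$, $j\geq 1$, such as the classical family $e^{2\pi i\eta}z^2(z-a)/(1-az)$. For bimodal maps we settle this range as well. Let $m=1$, let $R_i=[C_2+i-1,\,i]$, $i\in\Z$, be the increasing laps of $G$, and let $R$ be their union. Define
\[
\widehat G=G+ik_1\quad\text{on }R_i .
\]
A \emph{Levy pair} consists of two points $p<q$ whose $\widehat G$-orbits stay in $R$, such that
\[
\widehat G^{\,n}(p)-p=\widehat G^{\,n}(q)-q\in\Z\quad\text{for some }n\ge1,
\]
and neither $\Pi(p)$ nor $\Pi(q)$ lies on a two-sided attractor of $g$.

\begin{theo}\label{thm:bimodal}
A continuous bimodal map $g$ has a $(k_0,k_1)$-model if and only if $g\in\mathcal G_1$, condition \eqref{eq:nec} holds, and there is no Levy pair. In that case every system of charts admits an adapted model.
\end{theo}

For $m\ge2$ we do not decide which individual maps have a model when $\ell_j<k_j<\ell_j+1$ for some $j$. We make no claim of uniqueness when $k_0=1$.

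\subsection{Uniqueness}
Call $g$ \emph{rigid} if no turning point has an infinite orbit that converges to a periodic orbit. Post-critically finite maps are rigid, and so are the maps in $\Gm$ without attractors. For rigid maps the charts play no role, but the weights do. The orientation-preserving homeomorphisms that commute with $g$ permute its $m$ decreasing laps cyclically. Let $s(g)$ be the order of this group of permutations, which divides $m$.

\begin{theo}\label{thm:count}
Let $g\in\Gm$ be rigid and let $\kappa$ satisfy \eqref{eq:cond}. Then the maps $B$ in all $\kappa$-models of $g$ are conjugate by rotations. If $k_1,\dots,k_m$ are distinct and all at least $1+\max_j\ell_j$, then, up to rotation, exactly $m!/s(g)$ maps in $\Bk$ are conjugate to $g$ on the circle.
\end{theo}

\begin{example}
Let $G(i/6)$ be $13/12$ for even $i$ and $1/12$ for odd $i$, and let $G$ be affine in between. Each turning point of $g$ maps to $\Pi(1/12)$ and then to the fixed point $\Pi(7/12)$. The slopes are $\pm6$, so $g$ is a post-critically finite map in $\mathcal G_3$, with $d=0$ and $\ell_j=1$. A homeomorphism commuting with $g$ fixes the only critical value, which lies in $\Pi(I_1)$. Hence $s(g)=1$. For $\kappa=(12,3,4,5)$ we get six realizations, no two of them conjugate by a rotation.

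This $\kappa$ satisfies the hypothesis of \cite[Theorem 2.3]{FMSV}. The uniqueness assertion of that theorem therefore needs the additional hypothesis that the conjugacy respects the weights, which its proof assumes.
\end{example}

\section{Blaschke-type multimodal maps}

Let $B\in\Bk$, let $F$ be a lift of $B|_\s$, and put $b_j=1/\overline a_j\in\D$. Then
\begin{equation}\label{eq:der}
F'(t)=\frac{zB'(z)}{B(z)}\bigg|_{z=\Pi(t)}=k_0-\sum_{j=1}^mk_jP_j(t),\qquad P_j(t)=\frac{1-|b_j|^2}{|\Pi(t)-b_j|^2},
\end{equation}
and $\int_0^1P_j=1$. The rational function $zB'/B$ has at most $2m$ poles, all simple. Its zeros are therefore exactly the $2m$ turning points, and they are simple. Every other critical point of $B$ is mapped to $0$ or $\infty$. The next lemma is essentially \cite[Lemma 3.3]{FMSV}; we include a short proof.

\begin{lem}\label{lem:structure}
The set $\D\cap B^{-1}(\s)$ consists of $m$ disjoint crosscuts. Each of them bounds, together with a decreasing lap, a domain $D_j\ni b_j$. The remaining domain $D_0$ contains $0$. In suitable Riemann coordinates, $B$ equals $w^{k_0}$ on $D_0$ and $w^{-k_j}$ on $D_j$. The lap in $\partial D_j$, to which we give weight $k_j$, has drop less than $k_j$. The degree of $B|_\s$ is $k_0-\sum_{j\ge1} k_j$.
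\end{lem}

\begin{proof}
The set $\D\cap B^{-1}(\s)$ is a smooth one-manifold with one end at each turning point. So it contains $m$ disjoint crosscuts. Each component of its complement in $\D$ is mapped properly onto a side of $\s$, and hence contains one of $0,b_1,\dots,b_m$. Thus there are no further curves, and each of the $m+1$ components contains exactly one of these points.

The two sides of a crosscut are mapped to opposite sides of $\s$, so every crosscut borders $D_0$. Hence $D_j$ is bounded by one crosscut and one lap. That lap is decreasing because $|B|>1$ on $D_j$. A proper map between disks with a single zero is a power in Riemann coordinates. The lap is a proper part of $\partial D_j$, which gives the bound on the drop. The degree is the integral of \eqref{eq:der}.
\end{proof}

\begin{lem}\label{lem:pick}
\begin{itemize}
\item[(a)] For each lap $X$ of $F$, the inverse of $F|_X$ extends holomorphically to $(\mathbb C\setminus\R)\cup\operatorname{int}F(X)$, and it maps non-real points to non-real points.
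\item[(b)] If $F^n$ is monotone on $[x,y]$, then
\[
(F^n)'(x)\,(F^n)'(y)<\left(\frac{F^n(y)-F^n(x)}{y-x}\right)^2 .
\]
\item[(c)] If $x<y$ lie in a decreasing lap of weight $k$, then
\[
F'(x)\,F'(y)<\left(\frac{k+F(y)-F(x)}{y-x}\right)^2 .
\]
\end{itemize}
\end{lem}

\begin{proof}
Let $\omega_j:\D\to D_j$ be the coordinates of Lemma \ref{lem:structure}, rotated by suitable roots of unity. If $X$ is increasing, the inverse $\psi$ is given on the upper half-plane by $\Pi(\psi(\zeta))=\omega_0(\Pi(\zeta/k_0))$. If $X$ is decreasing, it is given on the lower half-plane by $\Pi(\psi(\zeta))=\omega_j(\Pi(-\zeta/k_j))$. Reflection yields (a). In the second case $\psi$ is $k_j$-periodic, since $D_j$ is simply connected and omits $0$.

Let $\psi$ now be any holomorphic self-map of the upper half-plane that is real-analytic at two real points $s\ne t$. The Nevanlinna representation gives $\beta\ge0$ and a positive measure $\nu$ with
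\[
\frac{\psi(t)-\psi(s)}{t-s}=\beta+\int\frac{d\nu(\xi)}{(\xi-s)(\xi-t)} .
\]
By Cauchy--Schwarz, the square of this number is at most $\psi'(s)\psi'(t)$, with equality only if $\psi$ is M\"obius. An inverse branch of $F^n$ is not M\"obius, because $F^n$ is analytic and has critical points.

Both (b) and (c) are trivial if a derivative on the left vanishes. Otherwise, for (b) apply the inequality to the inverse branch of $F^n$, changing its sign if necessary. For (c) apply it to minus the periodic branch, at the points $F(x)$ and $F(y)+k$.
\end{proof}

\begin{lem}\label{lem:bounds}
Given $\rho<1$ and $\Lambda>0$, there is $M=M(\kappa,\rho,\Lambda)$ with the following property. If all $|b_j|\le\rho$, then $|F'|,|F''|\le M$, and
\[
\frac{|F(X')|}{|F(X)|}\le M\frac{|X'|}{|X|}
\]
for all intervals $X'\subset X$ with $0<|X|\le\Lambda$.
\end{lem}

\begin{proof}
The bounds on the derivatives follow from \eqref{eq:der}. The function $F'(t)\prod_j|\Pi(t)-b_j|^2$ is a trigonometric polynomial of degree at most $m$ that vanishes at the turning points $c_1,\dots,c_{2m}$. It is thus a multiple of $\prod_i\sin\pi(t-c_i)$. So $|F'(t)|$ is uniformly comparable to a constant multiple of $\prod_i\operatorname{dist}(t,c_i+\Z)$.

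Let $Y$ be the middle third of the longest subinterval of $X$ free of turning points. Its length and its distance to the turning points are at least $\theta|X|$, where $\theta=\theta(m,\Lambda)>0$. For $x\in X$ and $y\in Y$ we get
$\operatorname{dist}(x,c_i+\Z)\le(1+1/\theta)\operatorname{dist}(y,c_i+\Z)$. Hence
\[
\sup_X|F'|\le M'\inf_Y|F'|\le \frac{M'|F(X)|}{\theta|X|}
\]
for a uniform constant $M'$. This implies the last assertion.
\end{proof}

\section{Parameters and critical values}

Put $d=k_0-\sum_{j\ge1}k_j$ and $v_{2m+1}=v_1+d$, and let
\[
V=\{v\in\R^{2m}:\ 0<v_{2j-1}-v_{2j}<k_j\ \text{ and }\ v_{2j}<v_{2j+1}\ \text{ for }j=1,\dots,m\}.
\]
A parametrization by critical values appears in \cite[Proposition 4.1]{FMSV}. We give a different proof, by gluing, which also provides the compactness that we need.

\begin{pro}\label{pro:param}
For each $v\in V$ there is a unique lift $F_v$ of a map in $\Bk$ with turning points $0=c_1<\dots<c_{2m}<1$ such that $F_v(c_i)=v_i$ and $[c_{2j-1},c_{2j}]$ has weight $k_j$. The map $F_v$ and the points $c_i$ depend continuously on $v$. If $v_{2j-1}-v_{2j}\le k_j-\delta$ with $\delta>0$, then $|b_j|\le\rho(\kappa,\delta)<1$.
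\end{pro}

\begin{proof}
Consider the intervals
\[
J_j=[v_{2j-1},\,v_{2j}+k_j]+k_1+\dots+k_{j-1},\qquad j=1,\dots,m .
\]
They satisfy $0<|J_j|<k_j$. They project to disjoint arcs of $\R/k_0\Z$, separated by gaps of lengths $v_{2j+1}-v_{2j}$. Take closed unit disks $\Delta_0,\dots,\Delta_m$, carrying the functions $w^{k_0},w^{-k_1},\dots,w^{-k_m}$. For $u\in J_j$, identify $\Pi(u/k_0)\in\partial\Delta_0$ with $\Pi(-u/k_j)\in\partial\Delta_j$. The functions agree at identified points.

We obtain a bordered Riemann surface $\Sigma_v$, homeomorphic to a closed disk, with a meromorphic function that is unimodular on the boundary. Map $\Sigma_v$ conformally onto $\overline\D$, sending the center of $\Delta_0$ to $0$ and the initial point of the first glued arc to $1$. The function now has a zero of order $k_0$ at $0$, poles of orders $k_1,\dots,k_m$, and no other zeros or poles in $\D$. By reflection it has the form \eqref{eq:B}. Its argument, measured in turns, falls by $v_{2j-1}-v_{2j}$ along the free part of $\partial\Delta_j$. It then rises by $v_{2j+1}-v_{2j}$ along the next free arc of $\partial\Delta_0$. This proves existence.

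Conversely, for any $B$ with the required properties, the coordinates of Lemma \ref{lem:structure} identify $(\overline\D,B)$ with $\Sigma_v$ and its function. This proves uniqueness.

Let $v'\to v$. On each $\partial\Delta_j$ take the homeomorphism, piecewise affine in the angle, that matches the endpoints of the glued arcs for $v$ and $v'$, and extend it radially. This gives quasiconformal maps $\Sigma_v\to\Sigma_{v'}$ whose complex dilatation tends to zero. As self-maps of $\overline\D$ they fix $0$ and $1$, so they converge uniformly to the identity. Hence the $b_j$ and the $c_i$ are continuous in $v$. So is $F_v$, by \eqref{eq:der} and $F_v(0)=v_1$.

Finally, suppose $|J_j|\ge\delta$. Then $\Sigma_v$ contains the interiors of $\Delta_0$ and $\Delta_j$ joined along an open arc of $u$-length $\delta$. This surface, with its two centers, depends only on $k_0$, $k_j$ and $\delta$. The Schwarz lemma bounds the hyperbolic distance from $0$ to $b_j$.
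\end{proof}

\section{Realizing arbitrary combinatorics: the Thurston operator}

We begin with two reformulations of condition (iii). A \emph{return map} is a map $H=G^n-r$ with $n\ge1$ and $r\in\Z$. Dynamical terms applied to points of $\R$ refer to their projections.

\begin{lem}\label{lem:top}
If $g$ satisfies (i) and (iv), then (iii) is equivalent to each of the following.
\begin{itemize}
\item[(iii$'$)] If a return map sends an interval $[x,y]$, $x<y$, increasingly onto itself, then $x$ or $y$ lies on a two-sided attractor.
\item[(iii$''$)] For each attractor that contains no turning point, there are a lift $p$ of one of its points, a return map $H$ fixing $p$, and a turning point $q$ of $H$, such that $H$ is increasing between $p$ and $q$ and $H^N(q)\to p$.
\end{itemize}
\end{lem}

\begin{proof}
Assume that (iii$'$) fails for $H$ and $[x,y]$. By (i), some point of $(x,y)$ is not fixed. It converges to a fixed point $z\in[x,y]$, which lies on an attractor $O$. The orbit $O$ contains no turning point: this follows from monotonicity if $z$ is interior, and from (iv) otherwise. Each attracting side of $z$ points into $[x,y]$. On that side the immediate basin is the open interval from $z$ to the next fixed point of $H$. The other components are images of these intervals, and none contains a turning point. So (iii) fails.

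Assume (iii$'$). Let $p$ lie on an attractor without turning points, and choose $H$ fixing $p$ and increasing near $p$. On each attracting side, follow the lap of $H$ to its end $q$. If on one such side we meet no further fixed point, then (iii$''$) holds. Otherwise take the nearest fixed point on each attracting side. It repels on the side facing $p$. These two points, or this point and $p$ if $p$ is one-sided, contradict (iii$'$).

Finally, assume (iii$''$). Some $G^i(q)$ is a turning point of $G$. It is joined to $G^i(p)$ by an arc of the immediate basin, so (iii) holds.
\end{proof}

For the rest of this section and the next, fix $g\in\Gm$, a system of charts, and $\kappa$ satisfying \eqref{eq:nec}. From now on, a chart $\chi$ means any lift to $\R$ of one of the $\chi_i$. Let $\mathcal A\subset\R$ be the open set of points whose orbits enter the image of a chart.

By (iii$'$), an increasing lap of a return map contains at most one fixed point that is not two-sided attracting. There is such a point between any two that are, so the lap contains at most three fixed points. Hence, at a periodic orbit without turning points, every side is either attracting or repelling. Together with (iv) and (iii$''$), this gives two facts.
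\begin{itemize}
\item[(A1)] The set $\mathcal A$ contains the two-sided attractors, and every point whose orbit is infinite and converges to a periodic orbit.
\item[(A2)] For each attractor, some component of $\mathcal A$ contains both the image of one of its charts and a turning point.
\end{itemize}

We recall Robertson's formula \cite{Ro}. Every typically real function has the form
\[
\phi(z)=\phi(0)\pm\int_{-1}^1\frac{z\,d\nu(t)}{1-2tz+z^2},
\]
where $\nu$ is a non-zero finite positive measure. The derivative of the kernel is $(1-z^2)/(1-2tz+z^2)^2$. Taking its logarithmic derivative, we find
\begin{equation}\label{eq:harnack}
\phi'(x)\ne0\qquad\text{and}\qquad\left|\frac{\phi''(x)}{\phi'(x)}\right|\le\frac5{1-|x|},\qquad -1<x<1 .
\end{equation}
The formula also shows that a family of typically real functions that is uniformly bounded on $(-1,1)$ is normal. Its limits are typically real or constant.

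Let $W$ be the set of non-decreasing functions $h:\R\to\R$, not necessarily continuous, such that $h(0)=0$, $h(x+1)=h(x)+1$, and $h\circ\chi$ is typically real or constant for every chart $\chi$. For a given $\chi$, the sign in Robertson's formula is the same for all $h$, so $W$ is convex. In the topology of pointwise convergence, $W$ is compact by Tychonoff's theorem and sequentially compact by Helly's theorem.

Let $W^+\subset W$ consist of the strictly increasing functions. It contains a homeomorphism $h_0$. Indeed, modify the identity on the images of the charts so that each $h_0\circ\chi$ is affine, and then subtract a constant.

For $h\in W^+$, the vector $v=(h(G(C_i)))_i$ lies in $V$, by \eqref{eq:nec}. The \emph{Thurston operator} assigns to $h$ the unique function $Th$ that sends each lap of $G$ into the corresponding lap of $F_v$ and satisfies
\begin{equation}\label{eq:T}
F_v\circ Th=h\circ G .
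\end{equation}

\begin{pro}\label{pro:T}
The operator $T$ maps $W^+$ continuously into itself.
\end{pro}

\begin{proof}
The function $Th$ is strictly increasing, fixes $0$, and commutes with integer translations. By Proposition \ref{pro:param}, $Th(x)$ depends continuously on $v$ and $h(G(x))$. So $T$ is continuous. It remains to show that $\psi=Th\circ\chi_i$ is typically real. For suitable lifts,
\[
F_v\circ\psi=w,\qquad\text{where }w=(h\circ\chi_{i+1})\circ\gamma_i .
\]
If $\gamma_i$ is M\"obius, then $w$ is typically real and the image of $\chi_i$ lies inside a lap. The claim then follows from Lemma \ref{lem:pick}(a).

Suppose that $\gamma_i(z)=z^2/2$. Then $w$ has a simple critical point at $0$, and $F_v$ has one at $\psi(0)$. Taking square roots, we see that the monotone solution $\psi$ is analytic at $0$, with $\psi'(0)\in\R\setminus\{0\}$. Let $B$ be the rational map with lift $F_v$. The function $w(z)$ is real only if $z^2$ is real. Moreover $h$ is injective, and $E_{i+1}\setminus\{p_{i+1}\}$ contains no critical value of $g$. Hence $\Pi\circ w$ omits the critical values of $B$ on $\D\setminus\{0\}$. It lifts under $B$ near $0$, so it lifts on all of $\D$. The lift omits the fixed points $0$ and $\infty$. Thus $\psi$ extends holomorphically to $\D$, with $B\circ\Pi\circ\psi=\Pi\circ w$.

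Assume that $\psi(z)$ is real for some non-real $z$. Then $w(z)$ is real, so $z$ is purely imaginary. The point $\Pi(\psi(z))$ is not critical, so $B^{-1}(\s)$ coincides with $\s$ near it. Therefore $\psi$ is real on a segment of the imaginary axis, and by analyticity on the whole imaginary diameter. This contradicts $\psi'(0)\in\R\setminus\{0\}$.
\end{proof}

\section{Existence of a fixed point for the Thurston operator}

The set $W^+$ is not compact, so we first damp the operator. For $0<\eps\le1/2$, the map $u\mapsto T((1-\eps)u+\eps h_0)$ is a continuous self-map of $W$. By the Schauder--Tychonoff theorem it has a fixed point $u_\eps$. We thus have
\begin{equation}\label{eq:damped}
h_\eps=(1-\eps)u_\eps+\eps h_0\in W^+,\qquad u_\eps=Th_\eps,\qquad F_\eps\circ u_\eps=h_\eps\circ G,
\end{equation}
where $F_\eps$ is the lift associated with $h_\eps$ in \eqref{eq:T}. Restrict $\eps$ to a sequence tending to $0$ along which $h_\eps$ converges pointwise to some $h\in W$. Then $u_\eps\to h$ as well.

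\begin{theo}\label{thm:fixed}
Suppose that
\begin{equation}\label{eq:nondeg}
h(G(C_{2j-1}))-h(G(C_{2j}))<k_j,\qquad j=1,\dots,m .
\end{equation}
Then $h$ is a homeomorphism and $Th=h$. Hence $h$ defines an adapted $\kappa$-model of $g$.
\end{theo}

We assume \eqref{eq:nondeg} until the end of this section. By Proposition \ref{pro:param}, Lemma \ref{lem:bounds} applies to all the $F_\eps$ with the same $\rho$. Below, $A$ and $A'$ denote non-degenerate compact intervals. For $A=[x,y]$ put $|A|_\eps=h_\eps(y)-h_\eps(x)>0$. The symbol $\lesssim$ denotes an inequality up to a factor that may depend on the intervals but not on $\eps$. We say that $A$ \emph{collapses} if $|A|_\eps\to0$, that is, if $h$ is constant on $A$.

\begin{lem}\label{lem:est}
\begin{itemize}
\item[(a)] We have $|G(A)|_\eps\lesssim|A|_\eps$. In particular, images of collapsing intervals collapse.
\item[(b)] If one of $A,\dots,G^{n-1}(A)$ contains a turning point and $|A|_\eps\lesssim|G^n(A)|_\eps$, then $A$ does not collapse.
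\item[(c)] If $A'\subset A$ and $|G(A)|_\eps\lesssim|G(A')|_\eps$, then $|A|_\eps\lesssim|A'|_\eps$.
\end{itemize}
\end{lem}

\begin{proof}
Let $X$ be the convex hull of $u_\eps(A)$, so that $|X|\le|A|+2$. The endpoints of $X$ and the turning points of $F_\eps$ in $X$ are the $u_\eps$-images of the endpoints of $A$ and the turning points of $G$ in $A$. By \eqref{eq:damped},
\[
|F_\eps(X)|=|G(A)|_\eps,\qquad |A|_\eps=(1-\eps)|X|+\eps|h_0(A)|\ge|X|/2 .
\]
The bound on $F_\eps'$ gives (a).

If $A$ contains a turning point, the bound on $F_\eps''$ gives $|G(A)|_\eps\lesssim|A|_\eps^2$. Under the hypothesis of (b) we therefore get $|A|_\eps\lesssim|G^n(A)|_\eps\lesssim|A|_\eps^2$. Since $|A|_\eps>0$, it is bounded away from zero.

For (c), let $X'$ be the convex hull of $u_\eps(A')$. Lemma \ref{lem:bounds} gives $|X|\lesssim|X'|$, and trivially $|h_0(A)|\lesssim|h_0(A')|$. Now take the convex combination.
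\end{proof}

\begin{lem}\label{lem:basin}
No collapsing interval meets $\mathcal A$.
\end{lem}

\begin{proof}
Let $A'\subset A\subset\mathcal A$. The union of the images of the charts is forward invariant. By compactness and connectedness, some $G^N(A)$ lies in the image of a single chart. Then \eqref{eq:harnack} gives $|G^N(A)|_\eps\lesssim|G^N(A')|_\eps$. Applying Lemma \ref{lem:est}(c) $N$ times, we get $|A|_\eps\lesssim|A'|_\eps$. So any two non-degenerate compact intervals in one component of $\mathcal A$ have comparable lengths $|\cdot|_\eps$.

Given an attractor, let $U$ be the component provided by (A2). Some return map $H$ sends the chart image in $U$ into itself, and so $H(U)\subset U$. Choose $A\subset U$ containing a turning point. Then $|A|_\eps\lesssim|H(A)|_\eps$, so $A$ does not collapse, by Lemma \ref{lem:est}(b). Hence no interval in $U$ collapses. Any interval that meets $\mathcal A$ has an iterate that meets an integer translate of such an open set $U$. The result follows from Lemma \ref{lem:est}(a).
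\end{proof}

\begin{lem}\label{lem:inj}
The function $h$ is strictly increasing.
\end{lem}

\begin{proof}
Suppose that some interval collapses. By (ii), (A1) and Lemma \ref{lem:basin}, two of its iterates meet on the circle. By Lemma \ref{lem:est}(a), $G$ maps each fiber of $h$ into a fiber. So there are a non-degenerate fiber $L$ and a return map $H$ with $H(L)\subset L$. The set $L$ is a bounded interval, not necessarily closed, and it is disjoint from $\mathcal A$. By (A1), no orbit of $H$ or $H^2$ in $L$ is strictly monotone.

It follows that $H$ has a fixed point $p\in L$. Since $p\notin\mathcal A$, its orbit contains no turning point, by (iv). So $H^2$ is increasing near $p$. We may suppose that $L$ contains a right neighborhood of $p$, the other case being symmetric. That side is not attracting, so it is repelling.

Let $[p,q]$ be the largest interval in $\overline L$ starting at $p$ on which $H^2$ is increasing. There is no fixed point of $H^2$ in $(p,q]$, since orbits starting just to the right of $p$ would increase to the first one. Hence $H^2(q)>q$. As $H^2(q)\in\overline L$, the point $q$ is interior to $L$. It is therefore a turning point of $H^2$. The interval $A=[p,q]\subset L$ satisfies $H^2(A)\supset A$. By Lemma \ref{lem:est}(b) it does not collapse, which is a contradiction.
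\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
By Lemma \ref{lem:inj} and Proposition \ref{pro:T}, we have $h\in W^+$ and $Th=h$. Thus $F\circ h=h\circ G$ for some $F=F_v$, and $h$ matches the turning points. We must show that $h$ has no jumps.

The intervals $Y_x=[h(x^-),h(x^+)]$ partition $\R$. They are the fibers of a continuous monotone map $\pi$ with $\pi\circ h=\mathrm{id}$. The map $F$ is monotone on each side of $h(x)$ in $Y_x$, so $F(Y_x)\subset Y_{G(x)}$. In other words, $\pi\circ F=G\circ\pi$. Suppose that $Y_x$ is non-degenerate. Then so is every $Y_{G^n(x)}$. Since $h$ is continuous on the images of the charts, $x\notin\mathcal A$.

Assume first that $\Pi(x)$ has an infinite orbit. Then the iterates of $\Pi(Y_x)$ are pairwise disjoint. A smooth circle map with non-flat critical points has no wandering intervals \cite[Chapter IV, Theorem A]{MS}. So these iterates converge to a periodic orbit. Applying $\pi$, we see that the orbit of $\Pi(x)$ converges to a periodic orbit too. This contradicts (A1).

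We may therefore assume that $\Pi(x)$ is periodic. Its orbit contains no turning point, since $x\notin\mathcal A$. Choose $H=G^n-r$ fixing $x$ and increasing near $x$. Then $K=F^n-r$ maps $Y_x$ increasingly onto itself. We claim that $K'\ge1$ at both endpoints of $Y_x$.

On a repelling side of $x$, this follows from $K\circ h=h\circ H$ and the strict monotonicity of $h$. If a side is attracting, then $x$ is one-sided, and that side carries a chart $\chi$ of kind (c). Put $\phi=h\circ\chi$. Integrating \eqref{eq:harnack}, we find $c>0$ with
\[
|\phi(1^-)-\phi(t)|\ge c(1-t)^6,\qquad 0\le t<1 .
\]
Since $1-\gamma_0^N(0)=2/(N+2)$, the $K$-orbit of $\phi(0)$ tends to the endpoint $\phi(1^-)$ more slowly than any geometric sequence. So $K'\ge1$ there as well.

The claim contradicts Lemma \ref{lem:pick}(b). Hence $h$ is continuous.
\end{proof}

\section{Proof of the main theorems}

\subsection{Existence}
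Let $B\in\Bk$. We check that $B|_\s\in\Gm$; compare \cite[Proposition 7.1]{FMSV}. Condition (i) follows from analyticity, (ii) from \cite[Chapter IV, Theorem A]{MS}, and (iv) from differentiability. If a return map sends an interval increasingly onto itself, Lemma \ref{lem:pick}(b) shows that its derivative at one endpoint lies in $[0,1)$. So (iii$'$) holds. All these conditions are topological, and therefore a map with a model belongs to $\Gm$.

Conversely, let $g\in\Gm$, fix a system of charts, and assume \eqref{eq:cond}. Every $h\in W$ satisfies
\[
h(G(C_{2j-1}))\le h(G(C_{2j})+k_j-1)=h(G(C_{2j}))+k_j-1 .
\]
So \eqref{eq:nondeg} holds, and Theorem \ref{thm:fixed} gives an adapted model. This proves Theorem \ref{thm:main} apart from uniqueness.

\subsection{Optimality}
\begin{proof}[Proof of Theorem \ref{thm:sharp}]
If $k_j\le\ell_j$, take $\tilde g=g$. Otherwise put $v_i=G(C_i)$. The interval $J=[v_{2j-1},v_{2j}+k_j]$ has length in $(0,1)$. After a change of coordinate on the circle we have $|J|<1/2$, and then $\ell_j>1/2$. We construct $\tilde g$ with degree $d$ and lifted critical values $v_i$. Undoing the change of coordinate then restores the original type and drops.

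Given points $t_1<\dots<t_{2m}<t_1+1$, let $\widetilde G$ be the piecewise affine lift of degree $d$ with turning points $t_i$ and $\widetilde G(t_i)=v_i$. Consider the open set of parameters $(t_i)$ for which all slopes exceed $1$ in modulus and $J\subset(t_{2j-1},t_{2j})$. We claim that it is not empty. The total variation of $G$ over a period exceeds $1$: it is at least $2\ell_j$ if $d=0$, and more than $|d|$ otherwise. So we may give the $j$-th decreasing lap a length slightly less than $\min(1,\ell_j)$, place it around $J$, and divide the remaining length among the other laps in proportion to their variations.

For generic parameters in this set no turning point is periodic. Indeed, for a fixed itinerary and $r\in\Z$, the expression $\widetilde G^n(t_i)-t_i-r$ is a rational function of the parameters. Its derivative in the direction $(1,\dots,1)$ is $-1$ plus a polynomial in the slopes without constant term. This derivative tends to $-1$ when the lap lengths, viewed as real variables with sum $1$, all tend to infinity in modulus. So the rational function is not identically zero.

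Choose such generic parameters. The map $\tilde g$ expands on each lap, so it has no attractors, no intervals of periodic points and no wandering intervals. Thus $\tilde g\in\Gm$. On $[t_{2j-1},t_{2j}]$ the function $\widetilde G(t)-t$ falls from a positive value to a value below $-k_j$. So this lap contains repelling points $x<y$ with $\widetilde G(x)=x$ and $\widetilde G(y)=y-k_j$. In a $\kappa$-model, the corresponding points would have multipliers with product less than $1$, by Lemma \ref{lem:pick}(c). One of them would be attracting, which is impossible.
\end{proof}

\subsection{Bimodal maps}
\begin{proof}[Proof of Theorem \ref{thm:bimodal}]
We know that $g\in\mathcal G_1$ and \eqref{eq:nec} are necessary, so we assume both. Extend $\widehat G$ affinely across the decreasing laps. Since $\ell_1<k_1$, we get an increasing homeomorphism of $\R$ with $\widehat G(x+1)=\widehat G(x)+k_0$.

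Levy pairs are preserved by conjugacies. To prove necessity, we show that the lift $F$ of a map in $\Bk$ has none. By \eqref{eq:der}, we have $0\le F'<k_0$ on $R$. If $k_0=1$, every periodic orbit in $R$ is therefore a two-sided attractor. Let $k_0\ge2$ and suppose that $p<q$ is a Levy pair. The distances $\widehat F^{\,i}(q)-\widehat F^{\,i}(p)$ are periodic in $i$. They are all less than $1$, since otherwise they would tend to infinity. For $x<y<x+1$ in $R$ we have
\[
F'(x)F'(y)<\left(\frac{\widehat F(y)-\widehat F(x)}{y-x}\right)^2 .
\]
If $x$ and $y$ lie in the same lap, this is Lemma \ref{lem:pick}(b). Otherwise it follows from
\[
\widehat F(y)-\widehat F(x)=k_0(y-x)+k_1\Big(1-\int_x^yP_1\Big)>k_0(y-x).
\]
Multiplying along the orbit gives $(F^n)'(p)(F^n)'(q)<1$. So $p$ or $q$ is two-sided attracting, a contradiction.

For sufficiency, take $h=\lim h_\eps$ as in \eqref{eq:damped}. By Theorem \ref{thm:fixed}, it is enough to find a Levy pair when \eqref{eq:nondeg} fails. In that case, with $c_\eps=u_\eps(C_2)$ and with $P_\eps$ the kernel in \eqref{eq:der} for $F_\eps$,
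\[
k_0c_\eps+k_1\int_{c_\eps}^1P_\eps=k_1-\big(F_\eps(0)-F_\eps(c_\eps)\big)\longrightarrow0 .
\]
Both terms on the left tend to zero. So $h=0$ on $I_1$, and the supremum of $|F_\eps(t)-F_\eps(0)-k_0t|$ over $[c_\eps-1,0]$ tends to zero. Passing to the limit in \eqref{eq:damped}, we obtain
\[
h\circ\widehat G=\alpha\circ h,\qquad\text{where }\alpha(y)=k_0y+h(G(0)).
\]
This holds first on $R_0$, then on $R$ by periodicity, and then on $\R$ by monotonicity. Hence $\widehat G$ maps fibers of $h$ onto fibers.

Suppose that the points $\alpha^i(0)$, $i\ge0$, are distinct modulo $1$. Then the intervals $\widehat G^{\,i}(I_1)$ have pairwise disjoint projections. For $i\ge1$ they lie in $R$, so these projections are successive iterates under $g$. By (ii) they converge to a periodic orbit. As $h$ has one-sided limits, the sequence $\alpha^i(0)$ has finitely many accumulation points modulo $1$. This is impossible for an infinite orbit of a rotation or of an expanding circle map.

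So there is a non-degenerate fiber $L$ with $\widehat G^{\,n}(L)=L+r$ for some $n\ge1$ and $r\in\Z$. Let $p<q$ be its endpoints. The function $h$ is not constant near any point of their orbits, so these orbits stay in $R$. If $p$ or $q$ lay on a two-sided attractor with chart $\chi$, then the analytic function $h\circ\chi$ would be constant on one side of $0$, and hence on both. This is impossible at an endpoint of a fiber. Thus $p,q$ is a Levy pair.
\end{proof}

\subsection{Uniqueness}
A homeomorphism of the sphere will be called \emph{symmetric} if it preserves orientation, fixes $0$ and $\infty$, and commutes with inversion in $\s$. We use two results of Rempe-Gillen and van Strien, whose proofs rely on \cite{CvS}. They are Theorem 9.2 of \cite{RvS} and the theorem on line fields that follows it; see also the remark on Blaschke products in the introduction of that paper. We state only the case that we need.

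\begin{theo}[\cite{RvS}]\label{thm:RvS}
Let $B_1,B_2\in\Bk$, with $k_0\ge2$. Let $\mathcal P$ be the union of the forward orbits of the critical values of $B_1$ on $\s$.
\begin{itemize}
\item[(a)] Let $h$ be a conjugacy from $B_1|_\s$ to $B_2|_\s$ that matches the parabolic points. Suppose that $h$ has symmetric extensions $\Psi_0,\Psi_1$ with $\Psi_0\circ B_1=B_2\circ\Psi_1$. Then some symmetric quasiconformal conjugacy $\Phi$ from $B_1$ to $B_2$ agrees with $h$ on $\mathcal P$.
\item[(b)] The map $B_1$ has no invariant line field on its Julia set.
\end{itemize}
\end{theo}

\begin{pro}\label{pro:unique}
Let $(B_1,h_1)$ and $(B_2,h_2)$ be $\kappa$-models of $g$, with $k_0\ge2$. Suppose that they are adapted to the same charts, or that $g$ is rigid. Then $B_1$ and $B_2$ are conjugate by a rotation.
\end{pro}

\begin{proof}
We use Sullivan's pull-back argument. Put $h=h_2\circ h_1^{-1}$.

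\emph{The Fatou set.} We use the standard facts on Fatou components in \cite{Mil}. The boundary of a rotation domain would lie in $\s\cup\{0,\infty\}$. This is impossible, as $0$ and $\infty$ are superattracting. Any other attracting cycle, and any cycle of parabolic petals, attracts a critical orbit that lies in $\s$. So every orbit in the Fatou set tends to $0$, to $\infty$, or to an attractor on the circle. Moreover, each attracting direction at a parabolic point is tangent to the circle on an attracting side.

If $g$ is rigid, every attractor contains a turning point, by (iii$''$). If the models are adapted, two-sided attractors have multipliers of modulus less than $1$. In both cases the parabolic cycles are exactly the one-sided attractors, and each of their points has a single petal.

\emph{Lifting.} Let $\Psi_0$ be the radial extension of $h$. Since $h$ respects the weights, $\Psi_0$ lifts through the power maps of Lemma \ref{lem:structure} on each of $D_0,\dots,D_m$. In the boundary parameter $u$ of Proposition \ref{pro:param}, all these lifts can be taken to be $u\mapsto h(u)$. So they fit together, as in \cite[Section 7.2]{FMSV}, and reflection gives a symmetric extension $\Psi_1$ of $h$ with $\Psi_0\circ B_1=B_2\circ\Psi_1$. Theorem \ref{thm:RvS}(a) now provides $\Phi$, whose restriction to $\s$ is quasisymmetric.

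\emph{Smoothness at the attractors.} Let $p\in\s$ lie on an attractor of $B_1$. Let $N_p$ be a small closed neighborhood of $p$ in $\s$, taken only on the attracting side if $p$ is one-sided. We claim that some $C^1$ diffeomorphism $\sigma_p$ on $N_p$ agrees with $h$ at $p$ and on $\mathcal P\cap N_p$.

If $g$ is rigid, then $\mathcal P\cap N_p=\{p\}$ and a rotation will do. In the adapted case we take $\sigma_p=h=\phi_2\circ\phi_1^{-1}$, where $\phi_i=h_i\circ\chi$. Only a one-sided point needs an argument. There the first return maps have the form $y\mapsto y-\beta_iy^2+\cdots$, where $\beta_i>0$ and $y$ is the distance to the parabolic point. For $t\in[\gamma_0^N(0),\gamma_0^{N+1}(0)]$ and $N\to\infty$, we get
\[
|\phi_i'(t)|\,(\gamma_0(t)-t)\sim|\phi_i(\gamma_0(t))-\phi_i(t)|\sim\frac1{\beta_iN^2} .
\]
The first relation follows from \eqref{eq:harnack} and $\gamma_0(t)-t=o(1-t)$. So $h'$ tends to $\beta_1/\beta_2$ at $p$, and the claim holds.

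Next we construct a quasisymmetric homeomorphism $\sigma$ of $\s$ that equals $h$ on $\mathcal P$ and equals $\sigma_p$ on $N_p$, after shrinking these arcs. Recall that two quasisymmetric maps on adjacent intervals form a quasisymmetric map if their increments on the two sides of the common point are comparable at all small scales \cite{Ke}. Keep $\Phi$ outside slightly larger arcs. Each transition arc is a compact subset of a basin that avoids the attractor, so it contains finitely many points of $\mathcal P$. Continue $\Phi$ a little past the outer endpoint $a$ of such an arc by
\[
a+t\longmapsto2\Phi(a)-\frac1t\int_0^t\Phi(a-s)\,ds .
\]
This continuation is $C^1$ for $t\ne0$. Its increment is comparable to $|\Phi(a)-\Phi(a-t)|$, and its derivative to that quantity divided by $|t|$, so it is quasisymmetric. Complete the transition piecewise affinely through the prescribed points.

It remains to check the junction at a one-sided point $p$. There $\Phi=\sigma_p$ along a critical orbit whose successive distances to $p$ have ratio tending to $1$. So $|\Phi(x)-\Phi(p)|$ is comparable to $|x-p|$ on the attracting side, and by quasisymmetry on the other side. Hence $\sigma$ is quasisymmetric.

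\emph{The pull-back.} Take the Beurling--Ahlfors extension \cite{BA} of a lift of $\sigma$, normalized so that the identity extends to the identity. Projecting by $\Pi$ and reflecting, we get a symmetric quasiconformal map $\Theta_0$. The complex dilatation of the extension at $x+iy$ is small whenever $\sigma|_{[x-y,x+y]}$ is uniformly close to an affine map after rescaling. This is the case as $y\to\infty$, and also for short intervals contained in some $N_p$. Orbits in a parabolic basin approach $p$ tangentially to $N_p$. Therefore the dilatation of $\Theta_0$ tends to zero along almost every orbit in the Fatou set of $B_1$.

The maps $\Theta_0,\Psi_0,\Psi_1$ are isotopic relative to $Q=\mathcal P\cup\{0,\infty\}$, by linear interpolation on the circle and Alexander's trick. Lifting isotopies, we get symmetric maps $\Theta_n$ with
\[
B_2\circ\Theta_{n+1}=\Theta_n\circ B_1,\qquad \Theta_{n+1}=\Theta_n\ \text{ on }B_1^{-n}(Q).
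\]
They are uniformly quasiconformal, and their dilatations tend to zero almost everywhere on the Fatou set. So every subsequential limit is conformal there.

The preimages of $0$ accumulate on the whole Julia set, so any two limits $\Theta,\Theta'$ agree on it. Then $\Theta^{-1}\circ\Theta'$ has zero dilatation almost everywhere, and it is the identity. Hence the sequence $\Theta_n$ converges to a conjugacy $\Theta$. Its dilatation is invariant and supported on the Julia set, so it vanishes by Theorem \ref{thm:RvS}(b). A symmetric conformal map is a rotation.
\end{proof}

This completes the proof of Theorem \ref{thm:main} and gives the first assertion of Theorem \ref{thm:count}. For the second, note that a conjugacy from $g$ to $B|_\s$, with $B\in\Bk$, assigns the distinct weights $k_1,\dots,k_m$ to the laps $I_1,\dots,I_m$ in some order. Each of the $m!$ assignments occurs, by Theorem \ref{thm:main}. Each determines $B$ up to rotation, by Proposition \ref{pro:unique}. Rotations preserve weights, so two assignments give the same rotation class exactly when they differ by a homeomorphism commuting with $g$. The resulting group of $s(g)$ permutations acts freely on the assignments. So there are $m!/s(g)$ classes. \qed

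\end{document}
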